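\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{On a converse to Courant's nodal domains theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a planar domain on which Courant's bound has the right order of magnitude for every eigenfunction. On the triangle with angles $\pi/2,\pi/3,\pi/6$, for all but countably many values of the Robin parameter, every $j$-th Laplace eigenfunction has at least $(\sqrt3/(8\pi)-o(1))j$ nodal domains. This constant is larger than the one predicted by Bogomolny and Schmit for random waves.
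\end{abstract}
\maketitle

\section{Introduction}

\subsection{Lower bounds for the number of nodal domains}
Let $\lambda_1\leq\lambda_2\leq\dots$ be the Laplace eigenvalues of a compact surface or of a bounded planar domain. For a real eigenfunction $u$, let $\cN(u)$ be the number of connected components of $\{u\neq0\}$. If $u$ has eigenvalue $\lambda_j$, then Courant's theorem \cite{CH} gives
$$\cN(u)\leq j.$$
On an interval, Sturm's theorem says that equality always holds. In two dimensions the count can be far smaller. Stern and Lewy \cite{St,L} found eigenfunctions of arbitrarily large eigenvalue with only two nodal domains, on the square and on the sphere. Removing multiplicities does not restore linear growth: every rectangle and every disc has infinitely many eigenfunctions with $\cN(u)\lesssim j^{1/2}$.

\vspace{2mm}
Such eigenfunctions are believed to be atypical. For chaotic systems, Bogomolny and Schmit \cite{BS} predicted that
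\begin{equation}\label{eq: BS}
\frac{\cN(u)}{j}\approx\frac{3\sqrt3-5}{\pi}=0.0624\ldots
\end{equation}
Nazarov and Sodin \cite{NS} proved linear growth for Gaussian spherical harmonics, and Sartori \cite{S} showed that the expected count is asymptotically unchanged for non-Gaussian coefficients. These results concern a random element of a large eigenspace, and the same eigenspaces contain Lewy's examples. They leave a basic question open: is there a two dimensional example in which $\cN(u)\geq cj$ holds for \textit{every} eigenfunction? We show that there is one.

\subsection{Statement of the main result}
Let
$$T=\{(x_1,x_2):\ 0<x_2<x_1/\sqrt3,\ x_1<\pi\}.$$
For $\sigma>0$, we consider the Robin problem
\begin{equation}\label{eq: Robin}
\Delta u+\lambda u=0\ \text{ in }T,\qquad \partial_\nu u+\sigma u=0\ \text{ on }\partial T,
\end{equation}
where $\nu$ is the outward normal. Its quadratic form is $\int_T|\nabla u|^2+\sigma\int_{\partial T}u^2$ on $H^1(T)$.

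\begin{thm}\label{thm: main}
There is a countable set $\Sigma\subset(0,\infty)$ with the following property. Let $\sigma\notin\Sigma$ and, for each $j$, let $\varphi_j$ be any eigenfunction of \eqref{eq: Robin} with eigenvalue $\lambda_j$. Then
\begin{equation}\label{eq: main}
\liminf_{j\to\infty}\frac{\cN(\varphi_j)}{j}\geq\frac{\sqrt3}{8\pi}=0.0689\ldots
\end{equation}
In particular, there is $c=c(\sigma)>0$ such that $cj\leq\cN(\varphi_j)\leq j$ for all $j\geq1$. For $\sigma\in\Sigma$, the bound \eqref{eq: main} holds for some orthonormal basis of eigenfunctions.
\end{thm}

The proof has two steps.
\begin{enumerate}
\item We solve \eqref{eq: Robin} by the Bethe ansatz, which gives a basis of functions that are each a sum of twelve plane waves. We then show that, for $\sigma\notin\Sigma$, the Robin term splits all the arithmetic multiplicities of the Neumann spectrum. Hence every eigenfunction is a multiple of a basis element.
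\item We find closed curves on which a basis element has constant sign, each surrounding a point where it has the opposite sign. There are two regimes.
\begin{enumerate}
\item If the frequencies are far from the axes of symmetry, the eigenfunction is close to the sum of two hexagonal patterns. A nodal domain appears wherever a peak of one pattern is near a peak of the other. We count these pairs using Eisenstein integers.
\item If the frequencies stay near the axes, there is a single hexagonal pattern with three slowly varying amplitudes. Nodal domains appear where the amplitudes are comparable. We estimate the area of this region by a rearrangement inequality.
\end{enumerate}
\end{enumerate}

\subsection{Discussion and related results}
To our knowledge, Theorem \ref{thm: main} is the first linear lower bound valid for all Laplace eigenfunctions of a planar domain. The best bound of this kind that we know of has order $j^{1/2}$, and comes from separation of variables, for instance on a rectangle with simple spectrum. On the flat torus, Bourgain \cite{B} and Buckley and Wigman \cite{BW} obtained linear growth for deterministic eigenfunctions with well spread Fourier coefficients. Some such restriction is necessary there, because plane waves have few nodal domains.

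For chaotic systems, Ghosh, Reznikov and Sarnak \cite{GRS} obtained a small power of $j$ for Hecke--Maass forms under the Lindel\"of hypothesis. Jung and Zelditch \cite{JZ} proved that the count tends to infinity along a density one subsequence on negatively curved surfaces with a suitable reflection. Jang and Jung \cite{JJ} proved this along the full sequence of Hecke--Maass forms for arithmetic triangle groups. We refer to \cite{Z} for a survey, and to \cite{BGS,ABFG,BH} for nodal counts in integrable billiards.

\vspace{2mm}
Several of our tools are borrowed. The formula for the eigenfunctions goes back to Gaudin \cite{G} and to Gutkin and Sutherland \cite{GS}. It was established for general root systems by Emsiz, Opdam and Stokman \cite{EOS}, and completeness is due to Emsiz \cite{E}; see McCartin \cite{M} for the equilateral triangle. Solving the Bethe equations by convexity is an idea of Yang and Yang \cite{YY}. We include short proofs in the case we need. Rudnick and Wigman \cite{RW} showed that a small Robin parameter removes the arithmetic multiplicities of the equilateral triangle. Trapping nodal domains inside curves of constant sign is the barrier method of \cite{NS}.

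\vspace{2mm}
The billiard in $T$ is integrable, so Theorem \ref{thm: main} does not settle the conjecture for generic or chaotic systems, and it does not conflict with \eqref{eq: BS}. We do not claim that the constant in \eqref{eq: main} is optimal. We also do not know whether the exceptional set $\Sigma$ is needed.

\subsection{Notation}
Both $A\lesssim B$ and $A=O(B)$ mean that $|A|\leq CB$ for some constant $C$. The area of a set $E$ is $|E|$. We identify $\R^2$ with $\mathbb{C}$ and write $\ip{\cdot}{\cdot}$ for the real inner product. Finally, $\omega=e^{2\pi i/3}$ and $\cO=\Z[\omega]$.

\section{Tools}

\subsection{Reflection group tools}
Let $\alpha_\ell=e^{i\pi\ell/6}$ and $R=\{\alpha_\ell:-2\leq\ell\leq3\}$. For $\alpha=\alpha_\ell$, we put
$$L_\alpha=\pi\quad\text{if $\ell$ is even},\qquad L_\alpha=\sqrt3\,\pi\quad\text{if $\ell$ is odd}.$$
Let $s_\alpha$ be the reflection in the line $\alpha^\perp$. These reflections generate a dihedral group $W$ of order twelve, which contains $-\mathrm{Id}$ and permutes the $\alpha_\ell$, preserving the parity of $\ell$. The sector
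$$\mathcal{C}=\{x:\ip{x}{\alpha}>0\text{ for all }\alpha\in R\}=\{0<\arg x<\pi/6\}$$
has inward normals $\alpha_3$ and $\alpha_{-2}$, which we call \textit{simple}. If $\beta$ is simple, then $s_\beta$ permutes $R\setminus\{\beta\}$.

The triangle $T=\mathcal{C}\cap\{x_1<\pi\}$ is a fundamental domain for the group $W\ltimes\Gamma$ generated by the reflections in its sides, where $\Gamma=2\pi\cO$. Let
$$\Lambda=\{k:\ip{k}{\Gamma}\subset2\pi\Z\},\qquad\Lambda^+=\Lambda\cap\overline{\mathcal{C}}.$$
By reflection, the functions
\begin{equation}\label{eq: Neumann}
v_k(x)=\sum_{w\in W}e^{i\ip{wk}{x}},\qquad k\in\Lambda^+,
\end{equation}
form an orthogonal basis of Neumann eigenfunctions of $T$, with eigenvalues $|k|^2$.

\subsection{Spectral tools}
The Robin eigenvalues $\lambda_j$ are continuous in $\sigma\geq0$, and lie between the Neumann and the Dirichlet ones. Hence they obey Weyl's law
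\begin{equation}\label{eq: Weyl}
j=(1+o(1))\frac{|T|}{4\pi}\lambda_j.
\end{equation}
The Robin forms are a self-adjoint holomorphic family of type (B) with compact resolvent. This gives the following, see \cite[Chapter VII, Theorem 3.9 and Remark 4.22]{K}.

\begin{lem}\label{lem: Kato}
There are real analytic functions $\mu_1,\mu_2,\dots$ on $\R$ such that, for every $\sigma$, the numbers $\mu_i(\sigma)$ list the eigenvalues of \eqref{eq: Robin} with multiplicity.
\end{lem}

\subsection{Counting tools}
For $\kappa\neq0$, we define the hexagonal pattern and its lattice of peaks by
$$h_\kappa(x)=\sum_{j=0}^2\cos\ip{\omega^j\kappa}{x},\qquad\Gamma_\kappa=\{x:\ip{\omega^j\kappa}{x}\in2\pi\Z,\ j=0,1,2\}.$$
The lattice $\Gamma_\kappa$ is triangular. Its spacing and its number of points per unit area are
\begin{equation}\label{eq: density}
D=\frac{4\pi}{\sqrt3|\kappa|},\qquad \varrho(\kappa)=\frac{\sqrt3|\kappa|^2}{8\pi^2}.
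\end{equation}
The next two lemmas are proved in Appendix \ref{app}.

\begin{lem}\label{lem: hexagonal}
We have $h_\kappa=3$ on $\Gamma_\kappa$ and $h_\kappa\geq-3/2$ everywhere. There is an absolute constant $c_0>0$ such that $h_\kappa(x)\leq-c_0$ whenever $\dist(x,\Gamma_\kappa)\geq0.335D$.
\end{lem}

\begin{lem}\label{lem: lattice}
For every positive integer $N\notin\{5,6,7,8,9\}$, we have
$$\#\{z\in\cO:|z|\leq0.33\sqrt N\}\geq N/4.$$
\end{lem}

We also need the Riesz rearrangement inequality on the circle \cite{FL,Ba}. It implies that the measure below is largest when $J$ is an arc centred at zero.

\begin{lem}\label{lem: Riesz}
If $J\subset\R/\Z$ has measure $m\leq1/3$, then the set of $(p,q)\in(\R/\Z)^2$ such that $p,q,-p-q\in J$ has measure at most $3m^2/4$.
\end{lem}

\section{The Robin eigenfunctions}
Consider the map
$$\Psi(\xi)=\xi+\sum_{\alpha\in R}\frac{2}{L_\alpha}\arctan\Big(\frac{\ip{\xi}{\alpha}}{\sigma}\Big)\alpha.$$
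It is the gradient of a $W$-invariant function whose Hessian is at least the identity. Thus $\Psi$ is a diffeomorphism of $\R^2$ commuting with $W$, and $\Psi^{-1}$ is real analytic in $\sigma>0$. Moreover,
$$4\ip{\Psi(\xi)}{\alpha}\ip{\xi}{\alpha}=\ip{\Psi(\xi)-\Psi(s_\alpha\xi)}{\xi-s_\alpha\xi}\geq4\ip{\xi}{\alpha}^2.$$
Since $\Psi$ also maps $\alpha^\perp$ into itself, it preserves the sign of each $\ip{\xi}{\alpha}$.

Let $\rho=\sum_{\alpha\in R}(\pi/L_\alpha)\alpha=(3,1/\sqrt3)$, which belongs to $\mathcal{C}$. For $k\in\Lambda^+$, we define
$$\xi=\xi_k(\sigma)=\Psi^{-1}(k+\rho)\in\mathcal{C},\qquad E_k(\sigma)=|\xi|^2.$$
In terms of the odd function $a(t)=\arctan(\sigma/t)$, $t\neq0$, the definition of $\xi$ reads
\begin{equation}\label{eq: Bethe}
\xi=k+\sum_{\alpha\in R}\frac{2}{L_\alpha}a(\ip{\xi}{\alpha})\alpha.
\end{equation}
We take the inner product with $\xi-k$, and use $\ip{k}{\alpha}\geq0$ and $ta(t)\leq\sigma$. This gives
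\begin{equation}\label{eq: close}
|\xi-k|^2\lesssim\sigma,
\end{equation}
with an absolute constant. Finally, we put
\begin{equation}\label{eq: u}
u_k(x)=\sum_{\eta\in W\xi}e^{i\ip{\eta}{x}-i\theta(\eta)},\qquad\theta(\eta)=\sum_{\alpha\in R}a(\ip{\eta}{\alpha}).
\end{equation}
The function $u_k$ is real, because $\theta$ is odd.

\begin{prop}\label{prop: basis}
For every $\sigma>0$, the functions $u_k$, $k\in\Lambda^+$, form an orthogonal basis of eigenfunctions of \eqref{eq: Robin}, with eigenvalues $E_k(\sigma)$. For $\sigma$ outside a countable set $\Sigma$, these eigenvalues are distinct.
\end{prop}

The rest of this section proves Proposition \ref{prop: basis}.

\subsection{Step I: The boundary condition}
Consider a side of $T$ with outward normal $\nu$, lying on the line $\ip{x}{\nu}=d$. We pair the terms $\eta$ and $s_\nu\eta$ in \eqref{eq: u}, and write $t=\ip{\eta}{\nu}$. Since $(\sigma-it)/(\sigma+it)=-e^{2ia(t)}$, the pair satisfies the Robin condition on this side provided that
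\begin{equation}\label{eq: pair}
\theta(\eta)-\theta(s_\nu\eta)+2a(t)\equiv2td\pmod{2\pi}.
\end{equation}
On the two sides through the origin, $d=0$ and $-\nu$ is simple. Then $\theta(\eta)-\theta(s_\nu\eta)=-2a(t)$, which is \eqref{eq: pair}.

On the third side, $\nu=\alpha_0$ and $d=\pi$. Here $s_\nu$ fixes $\alpha_3$ and maps $\alpha_\ell$ to $-\alpha_{-\ell}$ for $|\ell|\leq2$. So the left-hand side of \eqref{eq: pair} is $2\sum_\ell n_\ell\,a(\ip{\eta}{\alpha_\ell})$, where
$$n_0=2,\qquad n_{\pm1}=n_{\pm2}=1,\qquad n_3=0.$$
In each case $n_\ell=(2\pi/L_{\alpha_\ell})\ip{\alpha_\ell}{\nu}$. The sum in \eqref{eq: Bethe} is $W$-equivariant, so \eqref{eq: Bethe} also holds with $(\xi,k)$ replaced by $(\eta,wk)$, where $\eta=w\xi$. Taking its inner product with $2\pi\nu\in\Gamma$ gives \eqref{eq: pair}.

Hence $u_k$ is an eigenfunction with eigenvalue $E_k(\sigma)$. The $u_k$ are linearly independent, since the orbits $W\xi_k$ are disjoint.

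\subsection{Step II: Completeness}
Let $E$ be a Neumann eigenvalue of multiplicity $m$. There are exactly $m$ indices $i$ with $\mu_i(0)=E$, and exactly $m$ vectors $k\in\Lambda^+$ with $|k|^2=E$. For small $\sigma>0$, a small fixed neighbourhood of $E$ contains exactly $m$ Robin eigenvalues. By \eqref{eq: close} and Step I, they are the corresponding $E_k(\sigma)$. Therefore
$$\prod_{\mu_i(0)=E}(X-\mu_i(\sigma))=\prod_{k\in\Lambda^+,\ |k|^2=E}(X-E_k(\sigma))$$
for small $\sigma>0$, and then for all $\sigma>0$ by analyticity. Letting $E$ vary, Lemma \ref{lem: Kato} shows that the $E_k(\sigma)$ list the whole spectrum with multiplicity. So each eigenspace is spanned by the $u_k$ that it contains.

\subsection{Step III: Simplicity}
We show that the function $\sigma\mapsto E_k(\sigma)$ determines $k$. Put $s=1/\sigma$, $K=k+\rho$ and $P_n(\xi)=\sum_{\alpha\in R}(2/L_\alpha)\ip{\xi}{\alpha}^n$. As $s\to0$, uniformly for bounded $\xi$,
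$$\Psi(\xi)=\xi+\nabla\Big(\frac{s}{2}P_2-\frac{s^3}{12}P_4+\frac{s^5}{30}P_6\Big)(\xi)+O(s^7).$$
The polynomials $P_2$ and $P_4$ are radial. The polynomial $P_6$ is the sum of a radial polynomial and $BQ$, where
$$Q(re^{i\phi})=r^6\cos6\phi,\qquad B=\frac{3}{32}\Big(\frac2\pi-\frac{2}{\sqrt3\,\pi}\Big)\neq0.$$
Let $\xi^0=K+O(s)$ solve the equation obtained from $\Psi(\xi)=K$ by discarding $BQ$ and the error term. That equation is radial, so $|\xi^0|$ depends only on $s$ and $|K|$. We have $\xi=\xi^0-\frac{B}{30}s^5\nabla Q(K)+O(s^6)$, and Euler's identity gives
$$E_k(1/s)=|\xi^0|^2-\frac{2B}{5}s^5Q(K)+O(s^6).$$
Thus $E_k$ determines first $|K|$ and then $Q(K)$. As $\cos6\phi$ is injective on $(0,\pi/6)$, it determines $K$.

It follows that, for $k\neq k'$, the analytic function $E_k-E_{k'}$ has at most countably many zeros. We let $\Sigma$ be the union of these zero sets. For $\sigma\notin\Sigma$ the spectrum is simple, so the $u_k$ are orthogonal. By continuity, they are orthogonal for every $\sigma>0$. This proves Proposition \ref{prop: basis}. \qed

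\section{Counting nodal domains}
We now show that $u_k$ has asymptotically at least one nodal domain for every four peaks of $h_k$.

\begin{prop}\label{prop: count}
Fix $\sigma>0$ and let $\varrho$ be as in \eqref{eq: density}. As $|k|\to\infty$ in $\Lambda^+$, we have
$$\cN(u_k)\geq\Big(\frac14-o(1)\Big)\varrho(k)|T|.$$
\end{prop}

It suffices to show that every sequence with $|k|\to\infty$ has a subsequence along which the bound holds. For $\beta$ simple, we have $\ip{\Lambda}{\beta}\subset(\pi/L_\beta)\Z$. We may therefore assume either that $\ip{k}{\alpha}\to\infty$ for all $\alpha\in R$, or that $\ip{k}{\beta}$ is constant for some simple $\beta$.

\subsection{Step I: Frequencies far from the axes}
Suppose that $\ip{k}{\alpha}\to\infty$ for all $\alpha\in R$. By \eqref{eq: close}, all the numbers $a(\ip{\xi}{\alpha})$ tend to zero. Hence $\xi-k\to0$ by \eqref{eq: Bethe}, and the phases $\theta(\eta)$ tend to zero as well. Comparing \eqref{eq: u} with \eqref{eq: Neumann}, we find
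\begin{equation}\label{eq: two patterns}
u_k=v_k+o(1)=2h_k+2h_{\bar k}+o(1)\qquad\text{uniformly on }T.
\end{equation}
Let $D$ be the common spacing of $\Gamma_k$ and $\Gamma_{\bar k}$. We call a simple closed curve a \textit{barrier} if its distance from $\Gamma_k\cup\Gamma_{\bar k}$ is at least $0.335D$. By Lemma \ref{lem: hexagonal} and \eqref{eq: two patterns}, for large $|k|$ the function $u_k$ is negative on every barrier in $T$, and positive on $\Gamma_k\cap T$.

\vspace{2mm}
We first describe the relative position of the two lattices. Since $\Gamma_k$ is an $\cO$-module containing $2\pi\cO$, we can write $\Gamma_k=2\pi\delta^{-1}\cO$ with $\delta\in\cO$. Then $\Gamma_{\bar k}=2\pi\bar\delta^{-1}\cO$. Let $g$ be a greatest common divisor of $\delta$ and $\bar\delta$, and put $\gamma=\delta/g$ and $N=|\gamma|^2$. As $\bar g$ is a unit multiple of $g$, the integers $\gamma$ and $\bar\gamma$ are coprime. With $\Gamma'=2\pi g^{-1}\cO$, we have
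$$\Gamma_k=\gamma^{-1}\Gamma',\qquad\Gamma_{\bar k}=\bar\gamma^{-1}\Gamma',\qquad\Gamma_k\cap\Gamma_{\bar k}=\Gamma',\qquad\Gamma_k+\Gamma_{\bar k}=N^{-1}\Gamma'.$$
Coprimality gives $3\nmid N$, and $5$ and $8$ are not norms in $\cO$. So Lemma \ref{lem: lattice} applies unless $N=7$.

We will use the following observation. Let $X$ be a $W\ltimes\Gamma$-invariant set with $n_X$ points per unit area, whose points are at least $D/2$ apart. Since $T$ is a fundamental domain,
\begin{equation}\label{eq: unfold}
\#\{x\in X\cap T:\dist(x,\partial T)>2D\}=n_X|T|+O(|k|).
\end{equation}

\vspace{2mm}
\textit{The case $N\neq7$.} We call $p\in\Gamma_k$ \textit{good} if $|p-p'|\leq0.33D$ for some $p'\in\Gamma_{\bar k}$, which is then unique. The group $\Gamma_k$ maps onto $(\Gamma_k+\Gamma_{\bar k})/\Gamma_{\bar k}$, which has order $N$, and the lattice $\Gamma_k+\Gamma_{\bar k}$ has spacing $D/\sqrt N$. So the proportion of good points is
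$$N^{-1}\#\{z\in\cO:|z|\leq0.33\sqrt N\}\geq1/4.$$

For good $p$, consider the circle of radius $D/2$ centred at $(p+p')/2$. Each of its points is at distance between $0.335D$ and $0.665D$ from $p$, and likewise from $p'$. The circle is therefore a barrier, and $p$ is the only point of $\Gamma_k$ inside it. Consequently, the good points whose circles lie in $T$ belong to distinct nodal domains.

The centres of these circles are at least $0.67D$ apart. They form a $W\ltimes\Gamma$-invariant set, because this group preserves the pair $\{\Gamma_k,\Gamma_{\bar k}\}$. By \eqref{eq: unfold},
$$\cN(u_k)\geq\tfrac14\varrho(k)|T|-O(|k|).$$

\vspace{2mm}
\textit{The case $N=7$.} Up to a unit, $\gamma=(5\pm i\sqrt3)/2$. Let $H$ be a Voronoi cell of $\Gamma'$, which is a regular hexagon of inradius $\sqrt7D/2$. It contains seven points of $\Gamma_k$: its centre, and six points at distance $D$ from the centre. Measured from the centre, these six points have component at most $5D/(2\sqrt7)$ along the normal to any edge. Their distance from $\partial H$ is thus at least
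$$\frac{\sqrt7D}{2}-\frac{5D}{2\sqrt7}=\frac{D}{\sqrt7}>0.335D.$$
The same holds in every cell and for $\Gamma_{\bar k}$, so $\partial H$ is a barrier. The circle of radius $D/2$ about the centre of $H$ is also a barrier. Hence each cell in $T$ contains at least two nodal domains, one inside the circle and one outside it. Applying \eqref{eq: unfold} to $\Gamma'$, we obtain
$$\cN(u_k)\geq\tfrac27\varrho(k)|T|-O(|k|).$$
Since $2/7>1/4$, this completes Step I.

\subsection{Step II: Frequencies near the axes}
Now suppose that $\beta$ is simple and $\ip{k}{\beta}=n\pi/L$, where $L=L_\beta$ and the integer $n\geq0$ is fixed. Write $\xi=\kappa+t\beta$ with $\kappa\perp\beta$. By \eqref{eq: close}, we have $|\kappa|=|k|+O(1)$, and $\ip{\xi}{\alpha}\to\infty$ for all $\alpha\in R\setminus\{\beta\}$. Thus \eqref{eq: Bethe} gives $tL-2a(t)=n\pi+o(1)$. The left-hand side increases from $-\pi$ to $\infty$ on $(0,\infty)$, so $t\to\tau>0$, where
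\begin{equation}\label{eq: tau}
\tau L=n\pi+2b,\qquad b=a(\tau)\in(0,\pi/2).
\end{equation}
For $j=0,1,2$, let $\beta_j$ be the element of $R$ equal to $\pm\omega^j\beta$. The orbit $W\xi$ consists of the vectors $\eta=\pm\omega^j\kappa+\iota t\beta_j$ with $\iota=\pm1$, and for these $\theta(\eta)=\iota b+o(1)$. Therefore, uniformly on $T$,
\begin{equation}\label{eq: one pattern}
u_k(x)=4\sum_{j=0}^2\chi(\ip{x}{\beta_j})\cos\ip{\omega^j\kappa}{x}+o(1),\qquad\chi(p)=\cos(\tau p-b).
\end{equation}
For $\varepsilon\geq0$, let
$$G_\varepsilon=\{x\in T:|\chi(\ip{x}{\beta_j})|>1/2+\varepsilon\text{ for }j=0,1,2\}.$$

\begin{lem}\label{lem: area}
We have $|G_0|\geq|T|/4$.
\end{lem}
\begin{proof}
By \eqref{eq: tau}, $|\chi(L-p)|=|\chi(p)|$. So the restriction of $|\chi|$ to $[0,L]$ extends to an even $L$-periodic function $A$. Let $J=\{A\leq1/2\}\subset\R/L\Z$, and let $m$ be its normalised measure. As $p$ runs through $[0,L]$, the phase $\tau p-b$ covers, modulo $\pi$, exactly $n$ full periods and the interval $[-b,b]$. Since $b<\pi/2$, we have $|\cos|\leq1/2$ on at most a third of each of these. Hence $m\leq1/3$.

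On $T$ we have $0\leq\ip{x}{\beta_j}\leq L$. So $G_0$ is the intersection of $T$ with
$$\{x:\ip{x}{\omega^j\beta}\notin J\text{ for }j=0,1,2\}.$$
This set is $W\ltimes\Gamma$-invariant, because $J=-J$ and $\ip{\Gamma}{\beta}=L\Z$. Its density is therefore $|G_0|/|T|$. If $x$ is uniform on $\R^2/\Gamma$, the three numbers $\ip{x}{\omega^j\beta}$ have the law of $(p,q,-p-q)$, with $p,q$ independent and uniform on $\R/L\Z$. In particular, they are pairwise independent. Inclusion--exclusion and Lemma \ref{lem: Riesz} give
\[
\frac{|G_0|}{|T|}\geq1-3m+3m^2-\frac34m^2=\Big(1-\frac{3m}{2}\Big)^2\geq\frac14.\qedhere
\]
\end{proof}

Fix $\varepsilon>0$. The set $G_\varepsilon$ is a finite disjoint union of polygons which do not depend on $k$. Let $U$ be one of them. On $U$ each amplitude $\chi(\ip{x}{\beta_j})$ has a constant sign $e_j$; put $e=e_0e_1e_2$. The three signs $ee_j$ have product $1$, so there is $y\in\frac12\Gamma_\kappa$ with $\cos\ip{\omega^j\kappa}{y}=ee_j$ for all $j$.

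Write $p_j=\ip{\omega^j\kappa}{x}$ and consider the hexagon $P=\{x:\max_j|p_j|\leq\pi\}$. It has diameter $O(1/|k|)$, and its translates by $\Gamma_\kappa$ have disjoint interiors. If $z\in y+\Gamma_\kappa$ and $z+P\subset U$, then \eqref{eq: one pattern} gives, uniformly in $z$ and in $x\in P$,
$$e\,u_k(z+x)=4\sum_{j=0}^2A_j\cos p_j+o(1),\qquad A_j=|\chi(\ip{z}{\beta_j})|\in(1/2+\varepsilon,1].$$
The sum exceeds $3/2$ at $x=0$. On an edge of $P$, say $p_0=\pm\pi$, we have $\cos p_2=-\cos p_1$, so the sum is at most
$$-A_0+|A_1-A_2|\leq-2\varepsilon.$$
Hence, for large $|k|$, the interior of each such hexagon $z+P$ contains a nodal domain of $u_k$. There are $\varrho(\kappa)|U|+O(|k|)$ such hexagons in $U$. Summing over $U$, we obtain
$$\cN(u_k)\geq(|G_\varepsilon|-o(1))\varrho(k).$$
We let $\varepsilon\to0$ and apply Lemma \ref{lem: area}. This proves Proposition \ref{prop: count}. \qed

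\section{Proof of Theorem \ref{thm: main}}
\begin{proof}[Proof of Theorem \ref{thm: main}]
Fix $\sigma>0$ and order the basis of Proposition \ref{prop: basis} by increasing eigenvalue. If $u_k$ is its $j$-th element, then $\lambda_j=(1+o(1))|k|^2$ by \eqref{eq: close}. Proposition \ref{prop: count} and \eqref{eq: Weyl} give
$$\cN(u_k)\geq\Big(\frac14-o(1)\Big)\frac{\sqrt3}{8\pi^2}|T|\lambda_j=\Big(\frac{\sqrt3}{8\pi}-o(1)\Big)j.$$
So \eqref{eq: main} holds for this basis, for every $\sigma>0$. If $\sigma\notin\Sigma$, the spectrum is simple, and every eigenfunction with eigenvalue $\lambda_j$ is a multiple of $u_k$. The two-sided bound then follows from \eqref{eq: main}, the inequality $\cN\geq1$ and Courant's theorem.
\end{proof}

\appendix
\section{Proof of auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem: hexagonal}]
Let $p_j=\ip{\omega^j\kappa}{x}$, so that $p_0+p_1+p_2=0$. Clearly $h_\kappa=3$ on $\Gamma_\kappa$, and
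$$3+2h_\kappa=|1+e^{ip_0}+e^{-ip_1}|^2\geq0.$$
By compactness and scaling, it remains to show that $h_\kappa(x)\geq0$ implies $\dist(x,\Gamma_\kappa)\leq D/3$.

We may assume that $x\neq0$ lies in the Voronoi cell of the origin. This means that $|p_i-p_j|\leq2\pi$ for all $i,j$, and implies $|p_j|\leq4\pi/3$. Then at most one of the $|p_j|$ exceeds $\pi$. Since
$$h_\kappa(x)=4\prod_{j}\cos(p_j/2)-1,$$
the inequality $h_\kappa(x)\geq0$ forces $|p_j|<\pi$ for all $j$.

Put $q=3|\kappa|^2|x|^2/4$. Then $\sum p_j^2=2q$ and $\sum p_j^4=2q^2$, so $q\leq\max p_j^2<\pi^2$. Jensen's inequality with weights $p_j^2/(2q)$ gives $\sum p_j^{2n}\geq2q^n$ for all $n\geq1$. The function $-\log\cos(p/2)$ is an even power series with non-negative coefficients on $(-\pi,\pi)$. Therefore
$$\frac14\leq\prod_j\cos(p_j/2)\leq\cos^2(\sqrt q/2).$$
It follows that $\sqrt q\leq2\pi/3$, that is, $|x|\leq D/3$.
\end{proof}

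\begin{proof}[Proof of Lemma \ref{lem: lattice}]
For $N\leq4$ the origin suffices. The closed discs of radius $1$, $\sqrt3$ and $2$ contain $7$, $13$ and $19$ points of $\cO$. They deal with the ranges $10\leq N\leq28$, $29\leq N\leq52$ and $53\leq N\leq76$ respectively.

For $N\geq77$, put $r=0.33\sqrt N$. The Voronoi cells of $\cO$ have area $\sqrt3/2$ and circumradius $1/\sqrt3$. Those centred in $\{|z|\leq r\}$ cover the disc of radius $r-1/\sqrt3\geq0.264\sqrt N$. Their number is thus at least $(2\pi/\sqrt3)(0.264)^2N>N/4$.
\end{proof}

\end{document}
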